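\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm2}{Theorem}
\newtheorem*{cor2}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ps}[1]{[[ #1 ]]}
\newcommand{\ilim}{\varinjlim}
\newcommand{\plim}{\varprojlim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
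\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\begin{document}
\title{Duality between the limits of even $K$-groups in $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Lim showed that over a $\Zp^d$-extension of a number field, and over two families of noncommutative extensions, the Pontryagin dual of the direct limit of the even $K$-groups is the Iwasawa adjoint of their inverse limit. We prove this duality over every finitely ramified solvable $p$-adic Lie extension. Up to pseudo-isomorphism, we also prove it in dimension at most four, which includes the extensions cut out by elliptic curves. For an arbitrary $p$-adic Lie group we deduce it from Iwasawa's $\mu=0$ conjecture, in all but finitely many degrees, and in all degrees when the extension contains the cyclotomic $\Zp$-extension. Finally, we show that the underlying algebraic duality characterizes the groups with solvable Lie algebra.
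\end{abstract}

\section{Introduction}

Let $p$ be a prime and $F$ a number field. Along a $\Zp$-extension of $F$, the $p$-class groups of the layers form a direct system under extension of ideals and an inverse system under norms. Iwasawa \cite{Iw73} proved that the Pontryagin dual of the direct limit is pseudo-isomorphic to the inverse limit with its Galois action inverted. Versions for $\Zp^d$-extensions are due to Nekov\'a\v{r} \cite{Ne}, Vauclair \cite{Vau} and Lai and Tan \cite{LT}; see also Kataoka \cite{Kat}.

This paper concerns the same question for higher even $K$-groups. Let $F_\infty/F$ be a Galois extension in which only finitely many primes ramify, and whose Galois group $G$ is a $p$-adic Lie group. If $p=2$, we assume that $F_\infty$ has no real place. Write $\La=\Zp\ps{G}$, let $\g$ be the Lie algebra of $G$, and let $\g^{(\infty)}$ be the last term of its derived series. Let $\Sigma$ be the set of primes $v\nmid p$ of $F$ whose inertia group in $G$ is infinite. For an integer $i\geq 2$ and a finite, possibly empty, set $S$ of finite primes of $F$, put
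\[ A_{i,S}=\ilim_L K_{2i-2}(\Op_{L,S})[p^\infty] \quad\mbox{and}\quad X_{i,S}=\plim_L K_{2i-2}(\Op_{L,S})[p^\infty]. \]
Here $L$ runs over the finite subextensions of $F_\infty/F$, the ring $\Op_{L,S}$ is the ring of $S$-integers of $L$, and the transition maps are induced by inclusion and by transfer respectively.

For $G\cong\Zp^d$, Lim \cite{Lim1} proved that $A_{i,\emptyset}^\vee$ is pseudo-isomorphic to $X_{i,\emptyset}^\iota$, where $\iota$ inverts the action of $G$. He obtained this from an isomorphism
\begin{equation}\label{duality}
A_{i,S}^\vee\cong \Ext^1_\La(X_{i,S},\La),
\end{equation}
and it is in this form that the statement makes sense for noncommutative $G$. In \cite{Lim2} he proved (\ref{duality}) in two further cases, for $p$ odd, $G$ without $p$-torsion and $S$ containing the ramified primes. The first is that $F_\infty$ is totally real and $i$ is even. The second is that $F_\infty=F(\mu_{p^\infty},a_1^{p^{-\infty}},\dots,a_r^{p^{-\infty}})$ is a multi-false Tate extension. Global function fields are treated in \cite{Lim3}.

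There is always a natural injection
\[ \theta_{i,S}: A_{i,S}^\vee\lra \Ext^1_\La(X_{i,S},\La), \]
which comes from an exact sequence of Jannsen \cite{Jan}. Our main result is the following.

\begin{thm2}[Theorem \ref{main}]
Suppose that $S\supseteq\Sigma$.
\begin{enumerate}
\item[(a)] If $\g$ is solvable, then $\theta_{i,S}$ is an isomorphism for every $i\geq2$.
\item[(b)] If $\dim\g^{(\infty)}\leq 3$, for instance if $\dim G\leq 4$, then $\theta_{i,S}$ is a pseudo-isomorphism for every $i\geq 2$.
\item[(c)] Let $G$ be arbitrary. Suppose that there is a finite subextension $L$ such that $F_\infty/L$ is pro-$p$ and the cyclotomic $\Zp$-extension of $L(\mu_{2p})$ has Iwasawa $\mu$-invariant zero. Then $\theta_{i,S}$ is an isomorphism for all but finitely many $i\geq 2$. It is an isomorphism for every $i\geq2$ if $F_\infty$ contains the cyclotomic $\Zp$-extension $F^\cyc$.
\end{enumerate}
For arbitrary $S$, and in particular for the rings of integers, these assertions hold with ``pseudo-isomorphism'' in place of ``isomorphism''.
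\end{thm2}

Part (a) contains the theorem of \cite{Lim1} and the multi-false Tate case of \cite{Lim2}. Part (b) applies to $F(E[p^\infty])$ for every elliptic curve $E$ over $F$ and every $p$. The hypothesis of (c) is always satisfied according to Iwasawa's conjecture, and by Ferrero and Washington \cite{FW} it is satisfied when $L$ can be taken abelian over $\Q$. In all these cases we obtain a criterion for total capitulation.

\begin{cor2}[Corollary \ref{capitulation}]
Whenever the theorem applies, $X_{i,S}$ is pseudo-null over $\La$ if and only if $A_{i,S}=0$.
\end{cor2}

We now describe the proof. Following \cite{Lim1}, call a compact $\La$-module $M$ \textit{systematically coinvariant-finite} if $M_U$ is finite for all open subgroups $U$ of $G$. When $S\supseteq\Sigma$, the module $M=X_{i,S}$ has this property, and $\theta_{i,S}$ is an instance of a map
\[ \theta_M:\Big(\ilim_U M_U\Big)^\vee\lra\Ext^1_\La(M,\La) \]
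defined for all such modules. The proofs in \cite{Lim1,Lim2,Lim3} show that $\theta_M$ is surjective by showing that the groups $H_1(U,M)$ are finite. For a general $M$ this finiteness fails already when $G=\Zp\rtimes\Zp$ (Remark \ref{H1}). We work instead with one extension $0\to\La\to Y\to M\to0$ at a time. Its class lies in the image of $\theta_M$ as soon as $\rank_{\Zp}Y_U\geq[G:U]$ for all small $U$. For solvable groups this inequality follows from a theorem of Balister and Howson \cite{BH}. In case (b), Poincar\'e duality confines its failure to the representations of a quotient of $G$ of dimension $\dim G-3$. In case (c) we obtain it from the cyclotomic direction. On the algebraic side, the hypotheses on $G$ are sharp in the following sense.

\begin{thm2}[Theorems \ref{alg} and \ref{counter}]
The map $\theta_M$ is an isomorphism for every systematically coinvariant-finite $M$ if and only if $\g$ is solvable. It is always a pseudo-isomorphism when $\dim G\leq4$, but there is a group of dimension $5$ for which it need not be one.
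\end{thm2}

We do not prove (\ref{duality}) unconditionally for all $G$, and we know of no counterexample among $K$-groups with $S\supseteq\Sigma$. The last theorem shows that a proof would need arithmetic input beyond the finiteness and Galois codescent of the even $K$-groups, such as the vanishing of $\mu$ used in (c).

Section \ref{algebra} contains the algebraic results, and Section \ref{arithmetic} applies them to $K$-groups. The counterexamples are in Section \ref{remarks}, and Section \ref{examples} gives some extensions to which the main theorem applies.

\section{Adjoints of systematically coinvariant-finite modules}\label{algebra}

In this section $G$ is any compact $p$-adic Lie group, with Lie algebra $\g$. We write $\La(H)=\Zp\ps{H}$ for a profinite group $H$, and $\La=\La(G)$. For a finitely generated left $\La$-module $M$, put $E^j(M)=\Ext^j_\La(M,\La)$. This is a right module, and so is the Pontryagin dual of a left module, by the rule $(\phi g)(x)=\phi(gx)$. One may turn both into left modules by means of $g\mapsto g^{-1}$. With this convention, $E^1(M)$ is pseudo-isomorphic to $M^\iota$ when $G\cong\Zp^d$ and $M$ is torsion \cite[Proposition 8]{PR}.

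The module $M$ is \textit{torsion} if $E^0(M)=0$, and \textit{pseudo-null} if also $E^1(M)=0$. These conditions do not change when $G$ is replaced by an open subgroup \cite[Proposition 5.4.17]{NSW}. A \textit{pseudo-isomorphism} is a homomorphism with pseudo-null kernel and cokernel. The open normal uniform subgroups $U$ of $G$ form a base of neighbourhoods of the identity \cite{DDMS}. For such $U$, the ring $\La(U)$ is a Noetherian, Auslander regular local domain \cite{Ven}, and $\rank_{\La(U)}$ denotes dimension over its skew field of fractions. We use three standard facts. The first two are in \cite[\S3]{Ven}. The third follows from \cite[Corollary 2.6]{Jan} and the flatness of $\La$ over $\La(H)$.
\begin{enumerate}
\item[(P1)] Submodules, quotients and extensions of pseudo-null modules are pseudo-null.
\item[(P2)] $E^2(M)$ is pseudo-null. If $M$ is torsion and $E^1(M)$ is pseudo-null, then $E^1(M)=0$.
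\item[(P3)] If $H$ is a closed subgroup of $G$ and $C$ is a $\La(H)$-module which is finitely generated over $\Zp$, then $E^j(\La\ot_{\La(H)}C)=0$ for $j<\dim H$.
\end{enumerate}

From now on, $U$ and $V$ denote open normal subgroups of $G$. For $V\subseteq U$, the sum of the elements of $U/V$ induces a map $N_{U/V}:M_U\to M_V$, and $\ilim_U M_U$ is formed with these maps. The next proposition is a form of \cite[Theorem 2.1]{Jan}; compare \cite[\S2]{Lim1} and \cite[\S2]{Lim2}. We include the proof because we need this particular description of the image.

\begin{proposition}\label{theta}
A systematically coinvariant-finite module $M$ is finitely generated and torsion, and there is an exact sequence of right $\La$-modules
\begin{equation}\label{basic}
0\lra\Big(\ilim_U M_U\Big)^\vee\stackrel{\theta_M}{\lra}E^1(M)\lra\plim_U\Ext^1_\La(M,\Qp[G/U]).
\end{equation}
\end{proposition}

\begin{proof}
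Finite generation follows from Nakayama's lemma for an open pro-$p$ subgroup. Since $M_U$ is finite, we have $\Hom_\La(M,\Qp[G/U])=0$ for all $U$. This gives $E^0(M)=0$, and also the exact sequences
\[ 0\to\Hom_\La\big(M,(\Qp/\Zp)[G/U]\big)\to\Ext^1_\La(M,\Zp[G/U])\to\Ext^1_\La(M,\Qp[G/U]). \]
The right module $(M_U)^\vee$ is isomorphic to the first term, by the map sending $\phi$ to $x\mapsto\sum_{\sigma\in G/U}\phi(\sigma^{-1}x)\sigma$. Under these isomorphisms, the projection from level $V$ to level $U$ becomes $\phi\mapsto\phi\circ N_{U/V}$. The inverse limit of the middle terms is $E^1(M)$, because $M$ has a resolution by finitely generated free modules and inverse limits of compact modules are exact. Passing to the limit gives (\ref{basic}).
\end{proof}

\begin{defn}
The \textit{defect} $\Delta(M)$ of a systematically coinvariant-finite module $M$ is the cokernel of $\theta_M$.
\end{defn}

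\begin{remark}\label{shrink}
By (\ref{basic}), the defect has no $p$-torsion. It is unchanged when $G$ is replaced by an open subgroup $G_0$. Indeed, for $U\subseteq G_0$ and $C=\Zp$, $\Qp$ or $\Qp/\Zp$, the $G$-module $C[G/U]$ is coinduced from $C[G_0/U]$. Shapiro's lemma therefore identifies the sequences (\ref{basic}) for $G$ and for $G_0$.
\end{remark}

Here is the main result of this section.

\begin{theorem}\label{alg}
Let $M$ be a systematically coinvariant-finite $\La$-module.
\begin{enumerate}
\item[(a)] If $\g$ is solvable, then $\Delta(M)=0$.
\item[(b)] If $\dim\g^{(\infty)}\leq3$, then $\Delta(M)$ is pseudo-null. This applies whenever $\dim G\leq4$.
\item[(c)] Suppose that $G$ has a closed normal subgroup $H$ such that $\dim G/H=1$ and $M/M[p^\infty]$ is finitely generated over $\La(H)$. Then $\Delta(M)=0$.
\end{enumerate}
\end{theorem}

The condition on $M$ in (c) is the one which defines the category $\mathfrak{M}_H(G)$ of \cite{CFKSV}.

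\begin{remark}\label{H1}
Let $G=\Zp\rtimes\Gamma$, where $\Gamma\cong\Zp$ acts through an injective character $\kappa$, and let $M=\Zp(\kappa^{-1})$. Then every $M_U$ is finite, whereas the Hochschild--Serre spectral sequence shows that every $H_1(U,M)$ contains a copy of $\Zp$. Thus (a) cannot be proved by showing that these homology groups are finite.
\end{remark}

The proof of the theorem rests on two lemmas.

\begin{lemma}\label{criterion}
Let $M$ be systematically coinvariant-finite, and let $\xi\in E^1(M)$ be the class of an extension
\begin{equation}\label{ext}
0\lra\La\lra Y\lra M\lra0.
\end{equation}
Let $\varepsilon$ be a central idempotent of $\Qp[G/U]$ such that
\[ \dim_{\Qp}\varepsilon(Y_U\ot\Qp)\geq\dim_{\Qp}\varepsilon\Qp[G/U]. \]
Then $\xi$ maps to zero in $\Ext^1_\La(M,\varepsilon\Qp[G/U])$. In particular, $\xi\in\im\theta_M$ if $\rank_{\Zp}Y_U\geq[G:U]$ for arbitrarily small $U$.
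\end{lemma}

\begin{proof}
As $M_U$ is finite, the map $\varepsilon\Qp[G/U]\to\varepsilon(Y_U\ot\Qp)$ is surjective. By the hypothesis it is bijective. Composing its inverse with $Y\to\varepsilon(Y_U\ot\Qp)$, we extend the natural map $\La\to\varepsilon\Qp[G/U]$ to $Y$. Hence the pushout of (\ref{ext}) along this map splits. The last assertion follows from the case $\varepsilon=1$ and (\ref{basic}).
\end{proof}

\begin{lemma}\label{rank}
Let $R$ be a uniform pro-$p$ group with solvable Lie algebra, and let $Y$ be a finitely generated $\La(R)$-module. Then $\rank_{\Zp}Y_R\geq\rank_{\La(R)}Y$.
\end{lemma}

\begin{proof}
The group $R$ is solvable. The theorem of Balister and Howson \cite{BH} states that, for a solvable uniform group $R$, a compact $\La(R)$-module with finite $R$-coinvariants is torsion. Let $r=\rank_{\Zp}Y_R$, and choose a map $\La(R)^r\to Y$ whose image spans $Y_R\ot\Qp$. Its cokernel has finite coinvariants and is therefore torsion. Hence $\rank_{\La(R)}Y\leq r$.
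\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
In each part, $\xi$ denotes an arbitrary element of $E^1(M)$, represented by an extension (\ref{ext}).

(a) If $U$ is uniform, then $\rank_{\La(U)}Y=[G:U]$. Lemma \ref{rank} gives $\rank_{\Zp}Y_U\geq[G:U]$, and so $\xi\in\im\theta_M$ by Lemma \ref{criterion}.

(b) By Levi's theorem, a nonzero perfect Lie algebra of dimension at most $4$ is simple of dimension $3$. This proves the second sentence. In view of (a), it also allows us to assume that $\g^{(\infty)}$ is simple of dimension $3$. Then $\g$ is the product of $\g^{(\infty)}$ and its centralizer, which is solvable. By Remark \ref{shrink}, we may assume that $G=H\times R$, where $H$ and $R$ are uniform, $H$ has Lie algebra $\g^{(\infty)}$, and $R$ has solvable Lie algebra. Put $H_n=H^{p^n}$, $R_n=R^{p^n}$ and $U_n=H_n\times R_n$.

Let $Y'$ be the quotient of $Y$ by its $\La$-torsion submodule. It is torsion-free of rank one, so it embeds in a finitely generated free $\La$-module. Let $P$ be the cokernel of such an embedding. By Lazard \cite[V.2.5.8]{Laz}, $H_n$ is a Poincar\'e group of dimension $3$. Its orientation character is given by the determinant of the adjoint representation, and is trivial because the Lie algebra is perfect. Hence $H_j(H_n,Y')=0$ for $j\geq3$, and there are isomorphisms of $\La(R)$-modules
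\[ H_2(H_n,Y')\cong H_3(H_n,P)\cong P^{H_n}. \]
The $P^{H_n}$ form an ascending chain of $\La$-submodules of the Noetherian module $P$. Choose $k$ such that the chain is constant for $n\geq k$.

Let $n\geq k$, and put $b_j(n)=\rank_{\La(R)}H_j(H_n,Y')$. Taking $H_n$-coinvariants of a finite free $\La$-resolution of $Y'$ gives, as in \cite{How},
\[ b_0(n)-b_1(n)+b_2(n)=[H:H_n]. \]
We have $b_2(n)=b_2(k)$ by the choice of $k$. We also have $b_1(n)\geq b_1(k)$, since the cokernel of $H_1(H_n,Y')\to H_1(H_k,Y')$ is killed by $[H_k:H_n]$. Therefore the kernel $Z$ of $Y'_{H_n}\to Y'_{H_k}$ satisfies
\[ \rank_{\La(R)}Z=b_0(n)-b_0(k)\geq[H:H_n]-[H:H_k]. \]
Let $e$ be the average of the elements of $H_k/H_n$, and let $\varepsilon=1-e$, a central idempotent of $\Qp[G/U_n]$. Then $Z\ot\Qp$ is the direct summand $\varepsilon(Y'_{H_n}\ot\Qp)$ of $Y'_{H_n}\ot\Qp$. So $Z_{R_n}\ot\Qp=\varepsilon(Y'_{U_n}\ot\Qp)$, which is a quotient of $\varepsilon(Y_{U_n}\ot\Qp)$. Applying Lemma \ref{rank} to $R_n$ and $Z$, we obtain
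\[ \dim\varepsilon(Y_{U_n}\ot\Qp)\geq[R:R_n]\big([H:H_n]-[H:H_k]\big)=\dim\varepsilon\Qp[G/U_n]. \]
By Lemma \ref{criterion}, the image of $\xi$ in $\Ext^1_\La(M,\varepsilon\Qp[G/U_n])$ is zero.

For $h\in H_k$, right multiplication by $h-1$ on $\Qp[G/U_n]$ factors through the projection onto $\varepsilon\Qp[G/U_n]$. Hence $\xi(h-1)$ maps to zero in $\Ext^1_\La(M,\Qp[G/U_n])$ for all $n\geq k$, and so lies in $\im\theta_M$. We have shown that each element of $\Delta(M)$ is fixed by some $H_k$. As $\Delta(M)$ is finitely generated and the $H_k$ are normal, a single $H_k$ acts trivially on $\Delta(M)$. Thus $\Delta(M)$ is a quotient of a finite sum of copies of $\La(G/H_k)$. It is pseudo-null by (P3) and (P1).

(c) Let $U$ be so small that $\Gamma=U/H'$ is isomorphic to $\Zp$, where $H'=H\cap U$. Consider the exact sequence of $\La(\Gamma)$-modules
\[ H_1(H',M)\lra\La(G/H')\lra Y_{H'}. \]
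The module $M[p^\infty]$ is killed by a power of $p$, and $H_1(H',M/M[p^\infty])$ is finitely generated over $\Zp$. So the first term is $\La(\Gamma)$-torsion. The middle term is free of rank $[G:U]$. Hence $\rank_{\La(\Gamma)}Y_{H'}\geq[G:U]$, and Lemma \ref{rank} for $\Gamma$ gives $\rank_{\Zp}Y_U\geq[G:U]$. We conclude by Lemma \ref{criterion}.
\end{proof}

For extensions which do not contain $F^\cyc$, we shall need a result on modules that vary in a family.

\begin{proposition}\label{family}
Let $W$ be a finitely generated $\La$-module and $\gamma$ a $\La$-linear endomorphism of $W$. For all but finitely many $u\in\Zp$ the following holds: if $M=W/(\gamma-u)W$ is systematically coinvariant-finite, then $\Delta(M)=0$.
\end{proposition}

\begin{proof}
The eigenspaces of $\gamma$ on $E^1(W)\ot\Qp$ are submodules of a Noetherian $\La\ot\Qp$-module, and their sum is direct. So only finitely many $u\in\Zp$ are eigenvalues. Suppose that $u$ is not one of them, and let $\xi\in E^1(M)$. The image of $\xi$ in $E^1(W)$ is killed by $\gamma-u$, hence by a power of $p$. As $\Delta(M)$ has no $p$-torsion, we may multiply $\xi$ by this power and assume that the image is zero.

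Represent $\xi$ by (\ref{ext}). The projection $W\to M$ then lifts to a map $s:W\to Y$, and $\lambda=s\circ(\gamma-u)$ takes its values in $\La$. The sequence
\[ W\xrightarrow{\ (\lambda,\ u-\gamma)\ }\La\oplus W\xrightarrow{\ (a,w)\mapsto a+s(w)\ }Y\lra0 \]
is exact. Indeed, if $a+s(w)=0$, then $w=(u-\gamma)w'$ for some $w'\in W$, and then $a=\lambda(w')$. Taking $U$-coinvariants gives
\[ \rank_{\Zp}Y_U\geq\big([G:U]+\rank_{\Zp}W_U\big)-\rank_{\Zp}W_U=[G:U], \]
and Lemma \ref{criterion} shows that $\xi\in\im\theta_M$.
\end{proof}

\section{Arithmetic}\label{arithmetic}

We return to the notation and the standing assumptions of the introduction.

\begin{theorem}\label{main}
For all $S$ and all $i\geq2$, the module $X_{i,S}$ is finitely generated and torsion over $\La$, and there is a natural injective $\La$-homomorphism $\theta_{i,S}:A_{i,S}^\vee\to E^1(X_{i,S})$. If $S\supseteq\Sigma$, then the following hold.
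\begin{enumerate}
\item[(a)] If $\g$ is solvable, then $\theta_{i,S}$ is an isomorphism.
\item[(b)] If $\dim\g^{(\infty)}\leq3$, then $\theta_{i,S}$ is a pseudo-isomorphism.
\item[(c)] Suppose that there is a finite subextension $L$ such that $F_\infty/L$ is pro-$p$ and the cyclotomic $\Zp$-extension of $L(\mu_{2p})$ has $\mu$-invariant zero. Then $\theta_{i,S}$ is an isomorphism for all but finitely many $i$, and for every $i\geq2$ if $F^\cyc\subseteq F_\infty$.
\end{enumerate}
For arbitrary $S$, these assertions hold with ``pseudo-isomorphism'' in place of ``isomorphism''.
\end{theorem}

\begin{corollary}\label{capitulation}
Suppose that $\theta_{i,S}$ is a pseudo-isomorphism, as it is in each case of Theorem \ref{main}. Then $X_{i,S}$ is pseudo-null if and only if $A_{i,S}=0$.
\end{corollary}

\begin{proof}
If $X_{i,S}$ is pseudo-null, then $A_{i,S}^\vee$ embeds in $E^1(X_{i,S})=0$. If $A_{i,S}=0$, then $E^1(X_{i,S})$ is pseudo-null, and it vanishes by (P2).
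\end{proof}

The rest of the section proves Theorem \ref{main}. We first recall the passage to Galois cohomology, following \cite[\S3]{Lim1} and \cite[\S3]{Lim2}. Suppose that $S\supseteq\Sigma$, and let $T$ consist of $S$, the primes above $p$ and the infinite primes. Let $L_0$ be the fixed field of an open normal uniform subgroup of $G$. Since a uniform group is torsion-free, $F_\infty/L_0$ is unramified outside $T$, and $L_0$ is totally imaginary if $p=2$. Let $\Omega$ be the maximal extension of $L_0$ unramified outside $T$, and write $G_T(L)=\Gal(\Omega/L)$ for finite subextensions $L$ of $\Omega/L_0$.

The groups $K_{2i-2}(\Op_{L,S})$ are finite by Quillen \cite{Qui} and Borel \cite{Bo}. By the theorem of Rost and Voevodsky \cite{Vo}, the comparison maps of Soul\'e \cite{Sou} and Dwyer and Friedlander \cite{DF} yield isomorphisms
\begin{equation}\label{chern}
K_{2i-2}(\Op_{L,S})[p^\infty]\cong H^2(G_T(L),\Zp(i))
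\end{equation}
(see \cite[Chap.\ VI, Theorem 8.2]{Wei}). They carry inclusion and transfer to restriction and corestriction.

For a Galois subextension $\mathcal L$ of $\Omega/L_0$ and an integer $j$, let $H^2_\Iw(\mathcal L,\Zp(j))$ be the inverse limit of the $H^2(G_T(L),\Zp(j))$ over the finite $L\subseteq\mathcal L$. The group $G_T(L_0)$ has $p$-cohomological dimension at most $2$. So for two such fields $\mathcal L\subseteq\mathcal L'$, corestriction induces an isomorphism
\begin{equation}\label{codescent}
H^2_\Iw(\mathcal L',\Zp(j))_{\Gal(\mathcal L'/\mathcal L)}\cong H^2_\Iw(\mathcal L,\Zp(j))
\end{equation}
(pass to the limit in \cite[Proposition 3.3.11]{NSW}).

\begin{proposition}[Lim]\label{identify}
If $S\supseteq\Sigma$, then $X_{i,S}$ is systematically coinvariant-finite, and $\ilim_U(X_{i,S})_U\cong A_{i,S}$ as $\La$-modules.
\end{proposition}

\begin{proof}
Let $U\subseteq\Gal(F_\infty/L_0)$ have fixed field $L$. The projection $(X_{i,S})_U\to K_{2i-2}(\Op_{L,S})[p^\infty]$ is $G$-equivariant, and it is bijective by (\ref{chern}) and (\ref{codescent}). For $V\subseteq U$, corestriction followed by restriction is the sum of the elements of $U/V$. Hence $N_{U/V}$ corresponds to the map on $K$-groups induced by inclusion.
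\end{proof}

The next lemma allows us to remove the condition $S\supseteq\Sigma$.

\begin{lemma}\label{changeS}
Let $S$ be arbitrary, and put $S'=S\cup\Sigma$. Then $A_{i,S}\to A_{i,S'}$ is an isomorphism, and $X_{i,S}\to X_{i,S'}$ is injective with pseudo-null cokernel.
\end{lemma}

\begin{proof}
The $K$-groups of a finite field vanish in positive even degrees and are finite cyclic in odd degrees. So the localization sequence gives exact sequences
\[ 0\lra K_{2i-2}(\Op_{L,S})[p^\infty]\lra K_{2i-2}(\Op_{L,S'})[p^\infty]\lra B_L:=\bigoplus_w K_{2i-3}(k_w)[p^\infty], \]
where $w$ runs over the primes of $L$ above $S'\setminus S$ and $k_w$ is the residue field. For $L\subseteq L'$, transfer is compatible with the transfers of the residue fields. Inclusion is compatible with the maps $K_{2i-3}(k_w)\to K_{2i-3}(k_{w'})$ multiplied by the ramification indices $e(w'/w)$; see \cite[Chap.\ V, \S6]{Wei}.

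The inertia group of a prime $v\in\Sigma$ is an infinite compact $p$-adic Lie group, so these indices become divisible by arbitrarily high powers of $p$. Therefore $\ilim B_L=0$, which proves the first assertion.

The module $\plim B_L$ is a finite sum of modules $\La\ot_{\La(G_v)}C_v$, where $G_v$ is a decomposition group at $v\in S'\setminus S$ and $C_v$ is procyclic. By (P3) and (P1), it remains to show that $\dim G_v\geq2$. For this we may assume that $G$ is pro-$p$. Then $v$ is tamely ramified, its inertia group is isomorphic to $\Zp$, and a Frobenius element acts on it as multiplication by the norm of $v$. This automorphism has infinite order, so the inertia group has infinite index in $G_v$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S\supseteq\Sigma$, let $\theta_{i,S}$ be the map $\theta_M$ for $M=X_{i,S}$, using Proposition \ref{identify}. For general $S$, let $S'=S\cup\Sigma$. By Lemma \ref{changeS}, $X_{i,S}$ is a submodule of the finitely generated torsion module $X_{i,S'}$, and there is an exact sequence
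\[ 0\lra E^1(X_{i,S'})\lra E^1(X_{i,S})\lra E^2(X_{i,S'}/X_{i,S}). \]
We define $\theta_{i,S}$ as the composite $A_{i,S}^\vee\cong A_{i,S'}^\vee\to E^1(X_{i,S'})\to E^1(X_{i,S})$. It is injective. By (P1) and (P2), it is a pseudo-isomorphism whenever $\theta_{i,S'}$ is one. We may therefore assume that $S\supseteq\Sigma$. Parts (a) and (b) now follow from Theorem \ref{alg}.

We turn to (c). By Iwasawa \cite{IwMu}, the vanishing of the cyclotomic $\mu$-invariant of a totally imaginary field is inherited by its finite Galois $p$-extensions. So we may replace $L$ by any finite Galois extension of $L$ inside $F_\infty$, and by Remark \ref{shrink} we may then replace $F$ by $L$. We can thus assume that $F=L=L_0$, and that either $F^\cyc\subseteq F_\infty$ or $F_\infty\cap F(\mu_{p^\infty})=F$. Put
\[ \widetilde F=F_\infty(\mu_{p^\infty}),\qquad H=\Gal(\widetilde F/F(\mu_{p^\infty})),\qquad\Gamma=\Gal(\widetilde F/F_\infty),\qquad W=H^2_\Iw(\widetilde F,\Zp(1)). \]
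Restriction to $F_\infty$ identifies $H$ with a closed normal subgroup of the pro-$p$ group $G$.

For $F_n=F(\mu_{p^n})$, Kummer theory and class field theory give exact sequences
\[ 0\lra\mathrm{Cl}_T(F_n)[p^\infty]\lra H^2(G_T(F_n),\Zp(1))\lra\bigoplus_w\Zp, \]
compatible with norms. Here $\mathrm{Cl}_T$ is the $T$-class group, and $w$ runs over the finite primes of $F_n$ above $T$. The number of these primes is bounded, and the inverse limit of the left-hand terms is finitely generated over $\Zp$ because $\mu=0$. By (\ref{codescent}), it follows that $W_H$ is finitely generated over $\Zp$. By Nakayama's lemma, $W$ is finitely generated over $\La(H)$. Since $\mu_{p^\infty}\subseteq\widetilde F$, the group $H^2_\Iw(\widetilde F,\Zp(i))$ is the Tate twist $W(i-1)$, and (\ref{codescent}) gives
\[ X_{i,S}\cong W(i-1)_\Gamma. \]
If $F^\cyc\subseteq F_\infty$, then $\dim G/H=1$ and $X_{i,S}$ is finitely generated over $\La(H)$. Theorem \ref{alg}(c) then applies for every $i\geq2$.

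In the other case, $H=G$ and $\Gal(\widetilde F/F)=G\times\Gamma$. The cyclotomic character $\chi$ identifies $\Gamma$ with an open subgroup of $\Zp^\times$. So $\Gamma$ is the product of a finite group $\Phi$ and a copy of $\Zp$, with topological generator $\gamma$, say. Let $W_i$ be the largest quotient of $W$ on which $\Phi$ acts through $\chi^{1-i}$. It is a finitely generated $\La$-module with an action of $\gamma$, it depends only on $i$ modulo $|\Phi|$, and
\[ X_{i,S}\cong W_i/\big(\gamma-\chi(\gamma)^{1-i}\big)W_i. \]
The numbers $\chi(\gamma)^{1-i}$ are pairwise distinct. Applying Proposition \ref{family} to each of the finitely many modules $W_i$, we find that $\Delta(X_{i,S})=0$ for all but finitely many $i$.
\end{proof}

\section{Some counterexamples}\label{remarks}

We now show how Theorem \ref{alg} fails for other groups.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(a)] Let $G$ be a compact $p$-adic Lie group whose Lie algebra is not solvable. Then there is a systematically coinvariant-finite module $M$ such that the $\La$-modules $(\ilim_U M_U)^\vee$ and $E^1(M)$ are not isomorphic.
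\item[(b)] Let $G=\Zp^2\rtimes H$, where $H$ is the kernel of $\mathrm{SL}_2(\Zp)\to\mathrm{SL}_2(\mathbb Z/p^2)$. Then there is a systematically coinvariant-finite module $M$ such that $\Delta(M)$ is not pseudo-null.
\end{enumerate}
\end{theorem}

Both examples come from one construction. It starts from the observation, going back to \cite{BH}, that an augmentation ideal can have finite coinvariants without being torsion.

Let $H$ be a closed uniform subgroup of $G$ with nonzero semisimple Lie algebra, and let $I$ be the augmentation ideal of $\La(H)$. Let $e_U\in\Qp[G/U]$ be the average of the elements of the image $\overline H$ of $H$ in $G/U$. The natural map from $I$ to the algebra $(1-e_U)\Qp[\overline H]$ is continuous and open, and the units of this algebra form a dense open subset. There are only countably many $U$. So by Baire's theorem we can fix $f\in I$ whose image is a unit of this algebra for every $U$. Then
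\begin{equation}\label{f}
f\,\Qp[G/U]=(1-e_U)\Qp[G/U]\quad\mbox{and}\quad\Qp[G/U]\,f=\Qp[G/U](1-e_U).
\end{equation}

\begin{lemma}\label{construction}
Let $g\in\La$ be invertible in every $\Qp[G/U]$, and let $M=\La I/\La gf$. Then $M$ is systematically coinvariant-finite, and $E^1(M)\cong\La/gf\La$. Under this isomorphism the image of $\theta_M$ is $\mathfrak a/gf\La$, where
\[ \mathfrak a=\{\lambda\in\La:\ e_Ug^{-1}\lambda=0\mbox{ in }\Qp[G/U]\mbox{ for every }U\}. \]
\end{lemma}

\begin{proof}
Put $J=\La I$, so that $\La/J=\La\ot_{\La(H)}\Zp$. The group $H_1(U,\La/J)\cong H_1(H,\Zp[G/U])$ is a finite sum of copies of the abelianization of $H\cap U$. It is finite, because the Lie algebra of $H$ is perfect. Hence
\begin{equation}\label{JU}
J_U\ot\Qp\cong\Qp[G/U](1-e_U).
\end{equation}
By (\ref{f}), this module is generated by $gf$. So $M_U$ is finite.

The element $g$ is not a zero divisor, as $\La$ embeds in $\prod_U\Qp[G/U]$. Neither is $f$, as $\La$ is flat over the domain $\La(H)$. We therefore have an exact sequence $0\to\La\to J\to M\to0$, in which $1$ maps to $gf$. For any $\La$-module $C$ it gives an exact sequence, natural in $C$,
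\[ \Hom_\La(J,C)\lra C\lra\Ext^1_\La(M,C)\lra\Ext^1_\La(J,C), \]
whose first map is evaluation at $gf$.

Take $C=\La$. As $\dim H\geq3$, (P3) gives $E^j(\La/J)=0$ for $j\leq2$. So every map $J\to\La$ is right multiplication by an element of $\La$, and $E^1(J)=0$. This yields $E^1(M)\cong\La/gf\La$.

Now take $C=\Qp[G/U]$. By (\ref{JU}) and semisimplicity, every map $J\to C$ is right multiplication by an element of $C$. So the class of $\lambda\in\La$ vanishes in $\Ext^1_\La(M,C)$ if and only if the image of $\lambda$ lies in $gfC=g(1-e_U)C$. The last assertion now follows from (\ref{basic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(a)]
By Levi's theorem, $G$ has a subgroup $H$ as above. Take $g=1$. Then $\mathfrak a$ is the kernel of $\La\to\Zp\ps{H\backslash G}$, which is $I\La$. Hence $(\ilim M_U)^\vee\cong I\La/f\La$. This module has finite $G$-coinvariants, by the first assertion of Lemma \ref{construction} with left and right interchanged. On the other hand, $E^1(M)\cong\La/f\La$ maps onto the trivial module $\Zp$.
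\end{proof}

For (b), write $N=\Zp^2$ multiplicatively, with basis $x,y$, so that $G=N\rtimes H$. Put $s=x-1$ and $t=y-1$. Let $B=\Zp\ps{t}$, with maximal ideal $\mathfrak n$, so that $\La(N)=B\ps{s}$. We take
\[ g=x-1-p^2y. \]
For a $p$-power root of unity $\zeta$, the absolute value $|\zeta-1|$ is either $0$ or at least $|p|$. So no finite order character of $N$ vanishes on $g$, and $g$ is invertible in every $\Qp[G/U]$. For $r\in\La(N)$ and $h\in H$, write $r^h=h^{-1}rh$.

\begin{lemma}\label{roots}
For each $h\in H$ there are unique $u_h\in\La(N)^\times$ and $\alpha_h\in\mathfrak n$ with $g^h=u_h(s-\alpha_h)$. They depend continuously on $h$, and the map $h\mapsto\alpha_h$ is injective.
\end{lemma}

\begin{proof}
Write $x^h=x^ay^b$ and $y^h=x^cy^d$, so that $ad-bc=1$ and $a\equiv1\pmod p$. Modulo $\mathfrak n$, the element $g^h$ is $(1+s)^a-1$, which has order one in $s$. The Weierstrass preparation theorem gives the factorization and its uniqueness. Continuity follows because $(u,\alpha)\mapsto u(s-\alpha)$ is a continuous injection of the compact space $\La(N)^\times\times\mathfrak n$.

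If $\alpha_h=\alpha_{h'}$, then $g^h$ and $g^{h'}$ generate the same ideal. So for injectivity it suffices to show that $g^h\in g\La(N)$ implies $h=1$. Substituting $x=1+p^2y$ in such a $g^h$, we obtain
\[ (1+p^2y)^ay^b-1=p^2(1+p^2y)^cy^d \]
in $B$. Reduction modulo $p$ gives $y^b=1$ in $\mathbb F_p\ps{t}$, so $b=0$. Dividing by $p^2$ and reducing again gives $y=y^d$, so $d=1$, and hence $a=1$. The identity now reads $(1+p^2y)^c=1$, so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
Let $M$ be as in Lemma \ref{construction}, so that $\Delta(M)\cong\La/\mathfrak a$. We shall prove that $\mathfrak a\subseteq g\La$. This suffices, since $g$ is a nonzero non-unit of the domain $\La$, and so $E^1(\La/g\La)\cong\La/\La g\neq0$.

The homeomorphism $H\times N\to G$ lets us write each $\lambda\in\La$ uniquely as $\int_Hh\,d\omega(h)$, where $\omega$ is a $\La(N)$-valued measure on $H$. Multiplying $\lambda$ on the left by $r\in\La(N)$ multiplies $\omega$ by the continuous function $h\mapsto r^h$.

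Suppose that $\lambda\in\mathfrak a$. For $U=N^{p^n}\rtimes H^{p^n}$, we have $e_Uh=e_U$ for all $h\in H$, and the map $r\mapsto e_Ur$ is injective on $\Qp[N/N^{p^n}]$. So the equations $e_Ug^{-1}\lambda=0$ give
\begin{equation}\label{cauchy}
\int_H\psi(g^h)^{-1}\,\psi(d\omega(h))=0
\end{equation}
for every character $\psi$ of $N$ of finite order.

Write $u_h^{-1}\omega=\sum_{j\geq0}s^j\omega_j$ with $B$-valued measures $\omega_j$, and put
\[ \nu=\sum_{j\geq0}\alpha_h^j\,\omega_j,\qquad\eta=\sum_{j\geq1}\frac{s^j-\alpha_h^j}{s-\alpha_h}\,\omega_j. \]
Both series converge, as $s$ and $\alpha_h$ lie in the maximal ideal of $\La(N)$. The measure $\nu$ is $B$-valued, and
\[ \omega=g^h\eta+u_h\nu. \]
It is therefore enough to show that $\nu=0$.

Let $q=\eta(H)\in\Zp\ps{s,t}$, and let $m_k=\int_H\alpha_h^k\,d\nu(h)\in B$ for $k\geq0$. Fix $\tau$ such that $1+\tau$ is a $p$-power root of unity, and put $r_0=\max(|p|,|\tau|)<1$. Then $|\alpha_h(\tau)|\leq r_0$ and $|m_k(\tau)|\leq r_0^k$. Let $1+\sigma$ be a $p$-power root of unity with $|\sigma|>r_0$. Take $\psi(s)=\sigma$ and $\psi(t)=\tau$ in (\ref{cauchy}), and expand $(\sigma-\alpha_h(\tau))^{-1}$ as a geometric series. We get
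\begin{equation}\label{laurent}
q(\sigma,\tau)+\sum_{k\geq0}m_k(\tau)\sigma^{-k-1}=0.
\end{equation}
The left side is a Laurent series $\sum_jc_j\sigma^j$ whose coefficients lie in the discrete valuation ring $\Zp[\tau]$ and do not depend on $\sigma$.

Suppose that the $c_j$ are not all zero, and let $l$ be the least index at which $|c_j|$ is maximal. Since $|c_{-k-1}|\leq r_0^k$, there is $\rho$ with $r_0\leq\rho<1$ such that $|c_j|\leq\rho^{\,l-j}|c_l|$ for all $j<l$. For $\rho<|\sigma|<1$, the term $c_l\sigma^l$ is then strictly larger than every other term. This contradicts (\ref{laurent}), because $|\sigma|$ tends to $1$ as the order of $1+\sigma$ grows. Hence $m_k(\tau)=0$ for all $k$. As this holds for infinitely many $\tau$, we have $m_k=0$ for all $k$.

Let $\mathcal K$ be the completion of the fraction field of $B$ for the valuation given by the $\mathfrak n$-adic order. This valuation induces the usual topology on $B$. By Lemma \ref{roots}, the map $h\mapsto\alpha_h$ is a homeomorphism of $H$ onto a compact subset of $\mathcal K$. We may thus regard $\nu$ as a bounded $\mathcal K$-valued measure on this subset, and we have just shown that it annihilates all polynomials. By Kaplansky's theorem \cite{Kap}, every continuous $\mathcal K$-valued function on a compact subset of $\mathcal K$ is a uniform limit of polynomials. Therefore $\nu=0$, and $\lambda\in g\La$.
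\end{proof}

\begin{remark}
For the group in (b), a finitely generated torsion module has finite length modulo pseudo-null modules \cite{CSS}. The length of $(\ilim M_U)^\vee$ is strictly smaller than that of $E^1(M)$. So there is no pseudo-isomorphism at all between these two modules, in either direction.
\end{remark}

\section{Some classes of examples}\label{examples}

We finish with extensions attached to abelian varieties, one for each part of Theorem \ref{main}. Each of them is finitely ramified and contains $\mu_{p^\infty}$, so the standing assumptions hold for every prime $p$. The statements below are unconditional, and $i\geq2$ is arbitrary.

\begin{proposition}
Let $\mathcal A$ be a nonzero abelian variety over $F$ with complex multiplication, and let $P_1,\dots,P_r\in\mathcal A(F)$. Let $F_\infty$ be generated over $F$ by $\mathcal A[p^\infty]$ and all $p$-power division points of the $P_j$. If $S$ contains the primes of bad reduction, then $A_{i,S}^\vee\cong E^1(X_{i,S})$.
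\end{proposition}

\begin{proof}
The group $\Gal(F(\mathcal A[p^\infty])/F)$ has an open abelian subgroup, and $\Gal(F_\infty/F(\mathcal A[p^\infty]))$ embeds in $(T_p\mathcal A)^r$. So $\g$ is solvable. The extension is unramified at the good primes not dividing $p$, and Theorem \ref{main}(a) applies.
\end{proof}

\begin{proposition}
Let $E$ be an elliptic curve over $F$. Let $F_\infty$ be $F(E[p^\infty])$, or its compositum with a $\Zp^d$-extension of $F$. Then there is an injective pseudo-isomorphism
\[ \Big(\ilim_LK_{2i-2}(\Op_L)[p^\infty]\Big)^\vee\lra\Ext^1_\La\Big(\plim_LK_{2i-2}(\Op_L)[p^\infty],\La\Big). \]
In particular, the direct limit vanishes if and only if the inverse limit is pseudo-null.
\end{proposition}

\begin{proof}
The Lie algebra $\g$ embeds in $\mathfrak{gl}_2(\Qp)\times\Qp^d$, so $\g^{(\infty)}$ embeds in $\mathfrak{sl}_2(\Qp)$. Apply Theorem \ref{main}(b) and Corollary \ref{capitulation} with $S=\emptyset$.
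\end{proof}

\begin{proposition}
Let $\mathcal A$ be a nonzero abelian variety over $\Q$ such that the Galois action on the semisimplification of $\mathcal A[p]$ has abelian image. Let $F=\Q$ and $F_\infty=\Q(\mathcal A[p^\infty])$. If $S$ contains the primes of bad reduction, then $A_{i,S}^\vee\cong E^1(X_{i,S})$.
\end{proposition}

\begin{proof}
Let $L$ be the field cut out by the semisimplification. Then $F_\infty/L$ is pro-$p$ and $L(\mu_{2p})$ is abelian over $\Q$. Its cyclotomic $\mu$-invariant vanishes by \cite{FW}, and Theorem \ref{main}(c) applies.
\end{proof}

The last proposition covers every elliptic curve over $\Q$ with a rational $p$-isogeny. For $p=2$ it also covers the Jacobians of the curves $y^2=(x-a_1)\cdots(x-a_n)$, for any $n\geq3$ and distinct $a_j\in\Q$.

\end{document}
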